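\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Stability and Moduli of General Kernel Bundles}
\author{Claude}
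\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_{d,a,b}$ be the kernel of a general epimorphism
$\cO^b\to\cO(d)^a$ on $\PP^N$, $N\ge2$, in characteristic zero.
It has been an open problem to decide when this bundle is stable.
The answer was known for syzygy bundles ($a=1$) and for duals of
Steiner bundles ($d=1$). We solve the problem for all $N$, $d$, $a$
and $b$: the bundle $E_{d,a,b}$ is stable if and only if
$a^2+b^2-\binom{N+d}{N}ab\le1$. Otherwise it is an explicit direct
sum of stable bundles. We then prove the same criterion, with
$h^0(\cO_X(d))$ in place of the binomial coefficient, on every smooth
projective variety $X$ of dimension at least two, for all $d$ above
a bound which does not depend on $a$ and $b$.

In the final section we show that the stable kernel bundles on $\PP^N$
are smooth points of their moduli spaces. For $N\ge3$ they form open
subsets which are birational to moduli spaces of Kronecker modules.
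\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, let
$R=K[X_0,\ldots,X_N]$ with $N\ge2$, and let $\PP^N=\Proj(R)$.
If $a\ge1$ and $b\ge a+N$, a general $a\times b$ matrix of forms of
degree $d\ge1$ has maximal rank at every point of $\PP^N$. It defines
a \emph{kernel bundle}
\[
0\longrightarrow E_{d,a,b}\longrightarrow\cO_{\PP^N}^{\,b}
 \longrightarrow\cO_{\PP^N}(d)^a\longrightarrow0 .
\]
For $a=1$ this is a twist of the syzygy bundle of $b$ general forms.
Costa, Macias Marques and Mir\'o-Roig studied the stability and the
deformations of these syzygy bundles in \cite{CMM}. Here we consider
the question for matrices of any size.

\begin{problem}\label{pblm}
For which $N$, $d$, $a$ and $b$ is $E_{d,a,b}$ stable?
\end{problem}

There is an obvious necessary condition. Put
\[
Q_w(a,b):=a^2+b^2-wab .
\]
If $w=\dim R_d$, the space of endomorphisms of $E_{d,a,b}$ has
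dimension at least $Q_w(a,b)$. So stability forces $Q_w(a,b)\le1$.
Brambilla \cite{Bra} proved that this inequality is equivalent to the
simplicity of $E_{d,a,b}$. It was known to imply stability in the
following cases:
\begin{itemize}
\item $b-a=N$, by Bohnhorst and Spindler \cite{BS};
\item $a=1$, by \cite{CMM}, by Macias Marques and Mir\'o-Roig
\cite{MM} and by Coand\u a \cite{Co}, following work of Brenner and
Hein \cite{Bre};
\item $d=1$, by Coskun, Huizenga and Smith \cite{CHS}, together with
results of Brambilla \cite{Bra} and Huizenga \cite{Hu};
\item $N=2$ and $d\le2$, where $E_{d,a,b}$ is a general bundle with its
Chern classes and the theory of Dr\'ezet and Le Potier applies
(see \cite{Bra}).
\end{itemize}
For $a,d\ge2$, sufficient conditions for semistability are given in
\cite{CHS} and by Song \cite{So}, who records the general problem as
open. Our first result is a complete answer to Problem~\ref{pblm}.

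\begin{itemize}
\item[(1)] For all $N\ge2$, $d\ge1$, $a\ge1$ and $b\ge a+N$, the bundle
$E_{d,a,b}$ is stable if and only if $Q_w(a,b)\le1$, where
$w=\binom{N+d}{N}$ (see Theorem~\ref{mainthm}).
\end{itemize}

In particular Brambilla's Fibonacci bundles, for which $Q_w(a,b)=1$,
are stable for every $d$. This determines the Harder--Narasimhan
filtration of $E_{d,a,b}$ in all cases (see Corollary~\ref{HN}).

Our second result shows that the criterion is not special to $\PP^N$.

\begin{itemize}
\item[(2)] Let $X$ be a smooth projective variety of dimension $N\ge2$
with a very ample line bundle $\cO_X(1)$. There is an integer $d_0$
such that, for all $d\ge d_0$, $a\ge1$ and $b\ge a+N$, the kernel of a
general map $\cO_X^b\to\cO_X(d)^a$ is stable if and only if
$Q_w(a,b)\le1$, where $w=h^0(\cO_X(d))$ (see Theorem~\ref{mainthm2}).
\end{itemize}

The single case $(a,b)=(1,w)$ of (2) is the stability of the syzygy
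bundle of the complete linear system. It was proved for surfaces and
conjectured in general by Ein, Lazarsfeld and Mustopa \cite{ELM}, and
the conjecture was proved by Rekuski \cite{Re}.

We use two methods, according to the size of $b/a$. When $b/a$ is
small, we restrict to an elliptic curve, as Hein did for $a=1$ in
\cite{Bre}, Appendix~A. On such a curve we show that a destabilizing
subbundle which deforms with the matrix produces a non-scalar
endomorphism of the matrix. When $b/a$ is large, we assemble the matrix
from single rows by extensions indexed by Farey neighbours. The degrees
of kernel bundles are multiples of $d$, but those of their subsheaves
need not be, and so stability alone is too weak an induction hypothesis.
The main point is to find a stronger property which passes to extensions
and can be verified for a single row.

Lastly, we prove that stable kernel bundles on $\PP^N$ are unobstructed,
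and we compute the dimension of the component of the moduli space
containing them (see Theorem~\ref{moduli}). This includes the case
$N=3$, which is excluded in \cite{CMM}.

\medskip
\noindent{\bf Notation:} Throughout, $X$ is a smooth irreducible
projective variety over $K$ of dimension $N\ge2$, and $H$ is a very
ample divisor on $X$. When we write $X=\PP^N$, it is understood that $H$
is a hyperplane. We set $\deg F=c_1(F)\cdot H^{N-1}$ and
\[
L:=\cO_X(dH),\qquad w:=h^0(L),\qquad \delta:=\deg L .
\]
Note that $w\ge3$, and that $\delta=d$ on $\PP^N$. For a real number $x$
we write $x_+:=\max(x,0)$.

\section{Stability of kernel bundles. Generalities}

Here we fix our terminology and collect the facts about Kronecker
modules and syzygy bundles which are needed later.

\begin{definition}
The \emph{slope} of a non-zero torsion free sheaf $E$ is
$\mu(E)=\deg E/\rk E$. We call $E$ \emph{stable} (resp.\
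\emph{semistable}) if $\mu(F)<\mu(E)$ (resp.\ $\le$) whenever
$F\subset E$ and $0<\rk F<\rk E$.
\end{definition}

\begin{notation}
Let $\Mat(a,b):=\Hom(\cO_X^b,L^{\oplus a})$. For a surjective
$\phi\in\Mat(a,b)$ we set $E_\phi:=\ker\phi$. This is a vector bundle of
rank $b-a$ and degree $-a\delta$. If $\phi$ is a single row whose entries
are a basis of a base point free subspace $V\subset H^0(L)$, we write
$E_V$ for $E_\phi$.
\end{notation}

Stability is open in flat families \cite{Ma}. Hence the general $E_\phi$
is stable as soon as one of them is.

\begin{definition}
Let $\phi'\in\Mat(a',b')$ and $\phi''\in\Mat(a'',b'')$. A matrix
$\psi\in\Mat(a',b'')$ is \emph{trivial} with respect to $(\phi',\phi'')$
if $\psi=v\phi''-\phi'u$ for some constant matrices $u$ and $v$.
\end{definition}

Counting dimensions, we see that non-trivial matrices exist whenever
\begin{equation}\label{nontrivial}
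a'a''+b'b''<wa'b''.
\end{equation}

\begin{lemma}\label{homs}
Let $\phi'$ and $\phi''$ be surjective.
\begin{itemize}
\item[(a)] If a map $u:E_{\phi''}\to\cO_X^{b'}$ satisfies
$\phi'u+\psi|_{E_{\phi''}}=0$, then $\psi$ is trivial.
\item[(b)] $\Hom(E_{\phi''},E_{\phi'})$ is the space of pairs $(u,v)$ of
constant matrices with $\phi'u=v\phi''$.
\item[(c)] If $\phi\in\Mat(a,b)$ is surjective and $E_\phi$ is stable,
then $Q_w(a,b)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Kodaira vanishing, $H^0(L^{-1})=H^1(L^{-1})=0$. So every map
$u:E_{\phi''}\to\cO_X^{b'}$ is the restriction of a unique constant
matrix. In (a), the matrix $\phi'u+\psi$ then vanishes on $\ker\phi''$,
so it equals $v\phi''$ with $v$ constant. The case $\psi=0$ gives (b).
By (b), $\End(E_\phi)$ is defined by $wab$ linear equations in $a^2+b^2$
unknowns. Stable bundles are simple, and (c) follows.
\end{proof}

A matrix with entries in a vector space of dimension $n$ is a
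representation of the Kronecker quiver with $n$ arrows. The following
is due to Kac.

\begin{proposition}\label{kac}
Let $\phi$ be a general $a\times b$ matrix with entries in a vector
space of dimension $n\ge3$, where $b>a\ge1$.
\begin{itemize}
\item[(a)] If $Q_n(a,b)\le1$, the only constant solutions of
$\phi u=v\phi$ are the scalar ones.
\item[(b)] Define $s_0=0$, $s_1=1$ and $s_{j+1}=ns_j-s_{j-1}$, so that
$Q_n(s_j,s_{j+1})=1$. If $Q_n(a,b)>1$, then for some $j\ge0$ the
representation $\phi$ is a direct sum of copies of the general
representations of sizes $s_j\times s_{j+1}$ and
$s_{j+1}\times s_{j+2}$.
\end{itemize}
\end{proposition}

\begin{proof}
See \cite{Ka}, Theorem~4, and also \cite{Bra}.
\end{proof}

We shall need two bounds for subsheaves of syzygy bundles. The first is
a small variation on Green's vanishing theorem (\cite{G},
Theorem~3.a.1), which Coand\u a applied to stability in \cite{Co}.
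The proof is Green's.

\begin{lemma}\label{green}
Let $F\subset E_V$ be a saturated subsheaf of rank $p\ge1$, and put
$A:=(\det F)^{-1}$. Let $Y$ be either $X$ or an integral divisor on $X$.
Let $s$ be the dimension of the kernel of $V\to H^0(L|_Y)$, and let $U$
be the image of $H^0(A)\to H^0(A|_Y)$. Then
\[
p+1\le s+\dim U .
\]
In particular $p+1\le h^0(A)$, and therefore $\deg F\le-1$.
\end{lemma}

\begin{proof}
The inclusion $F\subset V\otimes\cO_X$ defines an element
$\xi\in\bigwedge^pV\otimes H^0(A)$. It vanishes only in codimension at
least two, and it is killed by contraction with the evaluation map
$V\otimes\cO_X\to L$. Write $V=V_0\oplus V_1$, where $V_1$ consists of
the sections vanishing on $Y$, and expand $\xi|_Y$ in a monomial basis
of $\bigwedge V_1$. We find a non-zero
$\xi'\in\bigwedge^{p'}V_0\otimes U$, with $p'\ge p-s$, which is killed by
contraction on $Y$.

Choose general points $y_1,\ldots,y_n$ of $Y$, where $n=\dim V_0$, and
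a basis $f_1,\ldots,f_n$ of $V_0$ such that $f_i(y_j)\ne0$ exactly when
$i=j$. Write $\xi'=\sum_If_I\otimes g_I$. Contracting and evaluating at
$y_i$ shows that $g_I(y_i)=0$ for all $i\in I$. Thus some non-zero
element of $U$ vanishes at $p'$ general points, and $p'<\dim U$.
\end{proof}

The second bound is Brenner's criterion for monomials.

\begin{proposition}\label{brenner}
Let $X=\PP^N$ and let $V\subset R_d$ be base point free and spanned by a
set $I$ of monomials. If $F\subset E_V$ has rank $p\ge1$ and degree
$-q$, there is a subset $J\subset I$ with $2\le|J|\le p+1$ such that
\[
\frac qp\ge\frac{q_J}{|J|-1},\qquad\text{where }q_J:=d-\deg\gcd(J).
\]
In particular $1\le q_J\le q$.
\end{proposition}

\begin{proof}
See \cite{Bre}, Theorem~6.3, in the form given in \cite{Co},
Theorem~2.1.
\end{proof}

Our last preliminary reduces the problem to coprime $a$ and $b$.

\begin{proposition}\label{multiples}
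Suppose that $Q_w(a,b)<0$ and that some surjective matrix in
$\Mat(a,b)$ has a stable kernel. Then the same holds for $\Mat(ka,kb)$,
for every $k\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{homs}(b), the matrices with a given kernel, up to
isomorphism, form an orbit of $GL_a\times GL_b$. Since $a^2+b^2<wab$, we
can choose $\phi_1,\ldots,\phi_k\in\Mat(a,b)$ with stable and pairwise
non-isomorphic kernels $E_1,\ldots,E_k$. By \eqref{nontrivial}, there is
a block matrix $\psi=(\psi_{ji})\in\Mat(ka,kb)$ in which each
$\psi_{ji}$ is non-trivial with respect to $(\phi_j,\phi_i)$. Consider
the surjective matrix
\[
\Phi:=(\phi_1\oplus\cdots\oplus\phi_k)+\sigma\psi
\]
over $K[[\sigma]]$, and let $\mathcal E$ be its kernel. By openness, it
suffices to show that the geometric generic fibre of $\mathcal E$ is
stable.

Assume it is not. After a base change $\sigma=\tau^e$, the generic fibre
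has a saturated subsheaf of intermediate rank and of slope at least
$\mu(E_1)$. Extend it to a subsheaf $\mathcal F\subset\mathcal E$ with
quotient flat over $K[[\tau]]$. Then $F_0:=\mathcal F/\tau\mathcal F$ is
a subsheaf of $\bigoplus E_i$ of the same rank and degree. So, outside a
subset of codimension at least two, $F_0$ equals
$E_I:=\bigoplus_{i\in I}E_i$ for a non-empty proper subset
$I\subset\{1,\ldots,k\}$. Let $J$ be the complement of $I$.

Let $\pi:\mathcal F\to\cO^{b|J|}$ be the projection to the blocks indexed
by $J$. It is divisible by $\tau$, and it satisfies
\[
\phi_J\,\pi+\tau^e(\psi|_{\mathcal F})_J=0 .
\]
Suppose that $\pi$ is divisible by $\tau^l$, where $1\le l\le e$. The
reduction of $\tau^{-l}\pi$ is a map $F_0\to\cO_X^{b|J|}$, which extends
to a map $u_l$ on $E_I$. If $l<e$, then $\phi_Ju_l=0$. Hence
$u_l\in\Hom(E_I,E_J)=0$, and $\pi$ is divisible by $\tau^{l+1}$. We
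therefore reach $l=e$, where the equation becomes
$\phi_Ju_e+\psi_{JI}|_{E_I}=0$. By Lemma~\ref{homs}(a), $\psi_{ji}$ is
trivial for $i\in I$ and $j\in J$. This is a contradiction.
\end{proof}

\section{Two criteria for stability}

\subsection*{Restriction to an elliptic curve}
The duality in the next proof is the one behind the Poisson structure
on spaces of maps between bundles on an elliptic curve (compare
\cite{Po}).

\begin{proposition}\label{elliptic}
Let $C\subset\PP^N$ be a smooth elliptic curve of degree $e$ such that
$R_d\to H^0(\cO_C(d))$ is surjective. If $b\ge a+N$ and
$Q_{de}(a,b)\le1$, then $E_{d,a,b}$ is stable.
\end{proposition}

\begin{proof}
We first work on $C$. Let $\phi:\cO_C^b\to\cO_C(d)^a$ be general, let
$\iota:E\to\cO_C^b$ be its kernel, and let
$\partial\in\Ext^1(\cO_C(d)^a,E)$ be the extension class.

\medskip
\noindent{\bf Claim.} For $0<p<b-a$ and $0\le q\le ad$, there is no
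subbundle $F\subset E$ of rank $p$ with $\det F\cong\cO_C(-q)$ and
$\mu(F)\ge\mu(E)$.

\medskip
The Kodaira--Spencer class of the deformation $\phi+\epsilon\psi$ is, up
to sign,
\[
\kappa(\psi)=\partial\circ\psi\circ\iota\in\Ext^1(E,E).
\]
Suppose that $f\in\End(E)$ is orthogonal to every $\kappa(\psi)$ under
Serre duality. Since
$\tr(f\partial\psi\iota)=\tr(\iota f\partial\psi)$, the class
$\iota f\partial\in\Ext^1(\cO_C(d)^a,\cO_C^b)$ is zero. This means that
$\iota f$ extends to a constant endomorphism $u$ of $\cO_C^b$. As $u$
preserves $E$, we have $\phi u=v\phi$ for a constant $v$. By
Proposition~\ref{kac}(a), applied with $n=de$, we conclude:
\begin{equation}\label{scalars}
\text{an endomorphism of $E$ orthogonal to the image of $\kappa$ is
scalar.}
\end{equation}

Suppose that the Claim fails for some $p$ and $q$. The pairs $(\phi,F)$
as in the Claim form a locally closed subset of a relative Quot scheme.
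With its reduced structure, this subset dominates the space of matrices.
By generic smoothness, there is a pair $(\phi,F)$, with $\phi$ general,
such that every first order deformation of $\phi$ extends to a
deformation of $F\subset E$ with constant determinant. So the image of
$\kappa$ lies in the image of $H^1(\mathcal P)$, where $\mathcal P$ is
the sheaf of endomorphisms of $E$ which preserve $F$ and have trace zero
on $F$.

Let $\mathcal N\subset\cHom(E,F)$ be the sheaf of maps whose restriction
to $F$ is scalar. It is orthogonal to $\mathcal P$ under the trace
pairing. By \eqref{scalars}, a global section of $\mathcal N$ is a scalar
endomorphism of $E$ with image in $F$. Hence $H^0(\mathcal N)=0$. On the
other hand, there is an exact sequence
\[
0\longrightarrow\cHom(E/F,F)\longrightarrow\mathcal N
 \longrightarrow\cO_C\longrightarrow0 .
\]
It shows that $\deg\mathcal N\ge0$ and $h^1(\mathcal N)\ge1$. By
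Riemann--Roch, $h^0(\mathcal N)\ge1$. This contradiction proves the
Claim.

Now let $\phi\in\Mat(a,b)$ be general on $\PP^N$. By the hypothesis on
$C$, the Claim applies to $(g^*\phi)|_C$ for all $g$ in a dense open
subset of $GL_{N+1}$. Suppose that $F\subset E_\phi$ is saturated, of
intermediate rank, and that $\mu(F)\ge\mu(E_\phi)$. Then
$\det F=\cO(-q)$ with $0\le q\le ad$, and $F$ is a subbundle outside a
closed subset of codimension at least two. A general translate $gC$
misses this subset. So $(g^*F)|_C$ contradicts the Claim.
\end{proof}

\subsection*{Extensions along Farey neighbours}
We say that a matrix in $\Mat(a,b)$ has \emph{type} $\gamma=(r,a)$,
where $r=b-a$. We write $r_\gamma$, $a_\gamma$ and $b_\gamma$ for these
three integers, and we set
\[
Q(\gamma):=Q_w(a_\gamma,b_\gamma),\qquad
x(\gamma):=b_\gamma/a_\gamma .
\]
Two types $\alpha$ and $\beta$ are \emph{Farey neighbours} if
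$a_\alpha r_\beta-r_\alpha a_\beta=1$. Every such pair is obtained from
a pair $((m,1),(m+1,1))$ by repeatedly replacing one member with the sum
of the two. Every primitive type $\gamma$ with $a_\gamma\ge2$ is the sum
of a unique pair of Farey neighbours, its \emph{parents}.

Let $\rho$ be the larger root of $x^2-wx+1$. It is irrational, it lies
between $w-1$ and $w$, and
\[
Q(\gamma)=a_\gamma^2\,(x(\gamma)-\rho)(x(\gamma)-\rho^{-1}).
\]

\begin{lemma}\label{parents}
Let $\gamma$ be primitive, with $a_\gamma\ge2$, $r_\gamma>0$ and
$Q(\gamma)\le1$. Then its parents $\alpha$ and $\beta$ satisfy
$Q(\alpha)<0$, $Q(\beta)\le1$ and
$a_\alpha a_\beta+b_\alpha b_\beta<wa_\alpha b_\beta$.
\end{lemma}

\begin{proof}
If $x(\alpha)>\rho$, then
$x(\gamma)-\rho>1/(a_\alpha a_\gamma)>1/a_\gamma^2$, which gives
$Q(\gamma)>1$. Hence $1\le x(\alpha)<\rho$. This proves $Q(\alpha)<0$.
It also proves the last inequality, because
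$x(\alpha)+1/x(\beta)<x(\alpha)+1/x(\alpha)<w$.

It remains to show that $Q(\beta)=1$ for all Farey neighbours with
$x(\alpha)<\rho<x(\beta)$. This holds for the initial pair, where
$x(\alpha)=w-1$ and $x(\beta)=w$. Assume that it holds for
$(\alpha,\beta)$, and put
$c=a_\alpha a_\beta+b_\alpha b_\beta-wa_\alpha b_\beta$. The bilinear
form $aa'+bb'-wab'$ has determinant one. In the basis $\alpha,\beta$ its
off-diagonal entries are $c$ and $c+w$. Therefore
\[
Q(\alpha)=1+c(c+w),\qquad Q(\alpha+\beta)=1+(c+1)(c+1+w).
\]
As $Q(\alpha)<0$, we have $-w<c<0$, and so $Q(\alpha+\beta)\le1$. If
$x(\alpha+\beta)>\rho$, this forces $Q(\alpha+\beta)=1$. Thus the
assertion holds for the next pair which encloses $\rho$.
\end{proof}

For the rest of this section we fix a rational number $t$ such that
\begin{equation}\label{tlarge}
t\ge\delta,\qquad\text{and}\qquad t\ge5d/2\ \text{ if }X=\PP^2 .
\end{equation}
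For a torsion free sheaf $F$, a vector $\lambda=(p,c)\in\ZZ^2$ and a
type $\gamma$, we set
\[
\theta(F):=\rk F+\frac t\delta\deg F,\qquad
\theta(\lambda):=p-tc,\qquad
\ell_\gamma(\lambda):=a_\gamma p-r_\gamma c .
\]
The function $\theta$ is additive in exact sequences, and
$\theta(E_\phi)=\theta(\gamma)$ if $\phi$ has type $\gamma$. We also set
\[
\Lambda(\gamma):=\{\lambda=(p,c)\in\ZZ^2:\ 0\le c\le a_\gamma,\
 \ell_\gamma(\lambda)\le-1\}.
\]
Note that $(-1,0)\in\Lambda(\gamma)$ for every $\gamma$.

\begin{definition}\label{good}
Let $\phi$ be surjective of type $\gamma$. A subsheaf $F\subset E_\phi$
is
\begin{itemize}
\item \emph{full} if it has the same rank and degree as $E_\phi$;
\item \emph{dominated} if $\theta(F)\le\theta(\lambda)$ for some
$\lambda\in\Lambda(\gamma)$;
\item \emph{special} if $X=\PP^2$ and $F$ has rank $2$ and degree $-1$.
\end{itemize}
We say that $\phi$, or $E_\phi$, is \emph{$t$-good} if $H^0(E_\phi)=0$
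and every non-zero subsheaf of $E_\phi$ is full, dominated or special.
\end{definition}

By \eqref{tlarge}, a special subsheaf has
$\theta(F)=2-t/d\le-\frac12$. We have to allow special subsheaves
because certain syzygy bundles on $\PP^2$ contain copies of
$\Omega_{\PP^2}(1)$ which are not dominated.

\begin{proposition}\label{extension}
Let $\phi'$ and $\phi''$ be $t$-good matrices whose types $\alpha$ and
$\beta$ are Farey neighbours, and let $\psi$ be non-trivial with respect
to $(\phi',\phi'')$. Then
\[
\phi:=\begin{pmatrix}\phi'&\psi\\0&\phi''\end{pmatrix}
\]
is $t$-good of type $\gamma:=\alpha+\beta$.
\end{proposition}

\begin{proof}
The matrix $\phi$ is surjective, and the three kernels form an exact
sequence $0\to E'\to E\to E''\to0$. In particular $H^0(E)=0$.

We start with the arithmetic. We have
$\ell_\gamma=\ell_\alpha+\ell_\beta$, $\ell_\gamma(\alpha)=-1$ and
$\ell_\gamma(\beta)=1$. Moreover, for $\lambda=(p,c)$,
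\[
a_\beta\,\ell_\alpha(\lambda)-a_\alpha\,\ell_\beta(\lambda)=c .
\]
If $\lambda\in\Lambda(\alpha)$, this identity gives
$\ell_\beta(\lambda)<0$. If $\lambda\in\Lambda(\beta)$, it gives
$\ell_\alpha(\lambda)<1$. Since these numbers are integers,
\begin{equation}\label{integrality}
\ell_\gamma\le-2\ \text{ on }\Lambda(\alpha),\qquad
\ell_\gamma\le-1\ \text{ on }\Lambda(\beta).
\end{equation}

Let $F\subset E$ be non-zero, let $F':=F\cap E'$, and let $F''$ be the
image of $F$ in $E''$. Put $\lambda':=0$ if $F'$ is zero or special, and
$\lambda':=\alpha$ if $F'$ is full. Otherwise choose
$\lambda'\in\Lambda(\alpha)$ with $\theta(F')\le\theta(\lambda')$.
Define $\lambda''$ in the same way from $F''$ and $\beta$. Then
$\theta(F)\le\theta(\lambda'+\lambda'')$. By \eqref{integrality},
$\lambda'+\lambda''$ lies in $\Lambda(\gamma)$, and so $F$ is dominated,
except in the following three cases.

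\medskip
\noindent{\bf Case 1:} $(\lambda',\lambda'')=(\alpha,\beta)$. Then $F$
is full.

\medskip
\noindent{\bf Case 2:} $(\lambda',\lambda'')=(0,0)$. If one of $F'$ and
$F''$ is zero, then $F$ is special. If both are special, then
$\theta(F)\le-1=\theta((-1,0))$, and $F$ is dominated.

\medskip
\noindent{\bf Case 3:} $(\lambda',\lambda'')=(0,\beta)$. We show that
this case does not occur. Write $b'=b_\alpha$ and $b''=b_\beta$. Let
$G\subset E'$ be the saturation of $F'$, and let
$\mathcal Q:=\cO_X^{b'}/G$.

Suppose first that $F'$ is special, and let us identify $G$. If
$\deg G=0$, its Pl\"ucker coordinates are constant. Then $G$ is spanned
by constant vectors, contrary to $H^0(E')=0$. So $\deg G=-1$, and the
Pl\"ucker coordinates define a linear map $K^3\to\bigwedge^2K^{b'}$ all
of whose values are decomposable. A linear space of decomposable
bivectors either consists of multiples of a common vector, or is equal
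to $\bigwedge^2B$ with $\dim B=3$. A common vector would be a section of
$G$. Hence we are in the second situation, and $G$ is the kernel of a map
$B\otimes\cO\to\cO(1)$ given by three independent linear forms. It
follows that $\mathcal Q\cong\cO(1)\oplus\cO^{b'-3}$ and that
$K^{b'}\to H^0(\mathcal Q)$ is bijective.

Whether $F'$ is zero or special, we now know that $\mathcal Q$ is
locally free, that $K^{b'}\to H^0(\mathcal Q)$ is bijective, and that
$\Ext^1(L,\mathcal Q)=0$. Outside a subset of codimension at least two
we have $F'=G$ and $F/F'=E''$. Projection to the first $b'$ coordinates
therefore gives a map $u:E''\to\mathcal Q$ there, and $u$ extends to
$X$. It satisfies $\bar\phi'u+\psi|_{E''}=0$, where $\bar\phi'$ is the
map on $\mathcal Q$ induced by $\phi'$. Since $\Ext^1(L,\mathcal Q)=0$,
the map $u$ extends to $\cO_X^{b''}$, and this extension lifts to a
constant matrix $\cO_X^{b''}\to\cO_X^{b'}$. By Lemma~\ref{homs}(a),
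$\psi$ is trivial, contrary to our assumption.
\end{proof}

We can now reduce the stability of a general matrix to a property of
two single rows.

\begin{proposition}\label{farey}
Suppose that $Q_w(a,b)\le1$ and that $t:=(b-a)/a$ satisfies
\eqref{tlarge}. Assume that there is a $t$-good bundle $E_V$ of rank $r$
for both $r=\lfloor t\rfloor$ and $r=\lceil t\rceil$. Then the general
matrix in $\Mat(a,b)$ has a stable kernel.
\end{proposition}

\begin{proof}
Write $(b-a,a)=k\gamma$ with $\gamma$ primitive. Passing repeatedly to
parents leads from $\gamma$ to the types $(\lfloor t\rfloor,1)$ and
$(\lceil t\rceil,1)$. By Lemma~\ref{parents}, all the types met on the
way satisfy $Q\le1$, and \eqref{nontrivial} holds for each pair of
parents. By Proposition~\ref{extension} and induction, there is a
$t$-good matrix $\phi$ of type $\gamma$.

Since $t=r_\gamma/a_\gamma$, we have
$\theta(\lambda)=\ell_\gamma(\lambda)/a_\gamma<0$ on $\Lambda(\gamma)$.
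So every subsheaf $F\subset E_\phi$ of intermediate rank has
$\theta(F)<0$. This says that $\mu(F)<-\delta/t=\mu(E_\phi)$, and
$E_\phi$ is stable. If $k\ge2$, then $k^2Q(\gamma)\le1$ and
$Q(\gamma)\ne0$. Hence $Q(\gamma)<0$, and we conclude by
Proposition~\ref{multiples}.
\end{proof}

Note that $Q_w(a,b)\le1$ implies $b\le wa$. So the ranks $r$ required in
Proposition~\ref{farey} are at most $w-1$. We shall usually verify its
hypothesis by means of the following condition on a bundle $E_V$ of
rank $r$:
\begin{equation}\label{star}
\begin{gathered}
\text{every saturated $F\subset E_V$ of rank $p\ge1$ and degree $-q$,}\\
\text{with $q<\delta$, satisfies }\ p+1\le rq/\delta .
\end{gathered}
\end{equation}

\begin{lemma}\label{onerow}
Let $t$ satisfy \eqref{tlarge}. The bundle $E_V$ is $t$-good in each of
the following cases:
\begin{itemize}
\item[(a)] it satisfies \eqref{star};
\item[(b)] every non-zero saturated $F\subset E_V$ with
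$\deg F>-\delta$ is special or has $\theta(F)\le-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $H^0(E_V)=0$. The set $\Lambda((r,1))$ contains $(-1,0)$ and
$(r-1,1)$. So $F$ is dominated as soon as
\begin{equation}\label{dom}
\theta(F)\le\max(-1,\,r-1-t).
\end{equation}
Let $F$ be saturated, of rank $p$ with $0<p<r$, and of degree $-q$. If
$q\ge\delta$, then $\theta(F)\le r-1-t$. If $q<\delta$ and \eqref{star}
holds, then $\theta(F)\le-1+(r-t)q/\delta$, which implies \eqref{dom}.
Thus, in both cases (a) and (b), $F$ is special or satisfies \eqref{dom}.

Now let $F$ be any non-zero subsheaf, with saturation $\bar F$. If $F$
and $\bar F$ have the same degree, there is nothing more to prove.
Otherwise $\theta(F)\le\theta(\bar F)-1$, because $t\ge\delta$. Then $F$
satisfies \eqref{dom}, whether $\bar F$ is equal to $E_V$, is special,
or satisfies \eqref{dom}.
\end{proof}

\section{The case $X=\PP^N$. Stability}

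In this section we solve Problem~\ref{pblm}. Proposition~\ref{elliptic}
covers an initial interval of values of $b/a$, and we have to produce
good rows for the remaining values. For $N\ge3$ we use an elliptic curve
of the largest possible degree. The remaining interval is then so short
that Green's bound is enough.

\begin{proposition}\label{interval1}
Let $N\ge3$, $d\ge2$ and $e:=\lfloor w/d\rfloor$. For
$de-2\le r\le w-1$, there is a bundle $E_V$ of rank $r$ on $\PP^N$ which
satisfies \eqref{star}.
\end{proposition}

\begin{proof}
Put $w_q:=\binom{N+q}{N}$. The quotient $w_q/q$ increases with $q\ge1$,
and $w_2/2\ge N+2$. Hence $e\ge N+2$. In particular $r\ge N$, so a
general $V\subset R_d$ of dimension $r+1$ is base point free.

By Lemma~\ref{green}, it suffices to prove that $w_q\le rq/d$ for
$1\le q\le d-1$. As $w_q$ is convex in $q$, we only have to check the
two endpoints. For $q=1$ we have $d(N+1)\le de-2\le r$. For $q=d-1$ we
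may assume $d\ge3$. We have $r\ge w-d-1$ and
$w_{d-1}=wd/(d+N)\le wd/(d+3)$. So it is enough to show that
\[
\frac{wd^2}{d+3}\le(d-1)(w-d-1),\qquad\text{that is,}\qquad
(2d-3)w\ge(d^2-1)(d+3).
\]
This follows from $w\ge\binom{d+3}{3}$ and from the inequality
$(2d-3)(d+2)\ge6(d-1)$, which holds for $d\ge3$.
\end{proof}

On $\PP^2$ the only smooth elliptic curves are cubics, and we use
monomials for the remaining interval. As in \cite{CMM}, we picture the
monomials of degree $d$ as a triangle and we start from its boundary.
Let $d\ge3$, and let $B_d$ be the set of the $3d$ monomials of degree
$d$ which are not divisible by $X_0X_1X_2$. We shall use the following
observation twice.

\begin{remark}\label{count}
Let $m$ be a monomial of degree $d-q$, where $1\le q\le d-1$. Choose a
variable dividing $m$, and let $X_j$ and $X_k$ be the other two. Exactly
$2q+1$ monomials of degree $d$ are multiples of $m$ but not of
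$mX_jX_k$. Moreover, $mX_jX_k$ is divisible by $X_0X_1X_2$.
\end{remark}

\begin{proposition}\label{interval2}
Let $d\ge3$ and $t\ge5d/2$. For $2\le r\le3d-1$, there is a $t$-good
bundle $E_V$ of rank $r$ on $\PP^2$.
\end{proposition}

\begin{proof}
Let $V$ be spanned by $r+1$ elements of $B_d$, among them $X_0^d$,
$X_1^d$ and $X_2^d$. Let $F\subset E_V$ be saturated, of rank $p\ge1$
and degree $-q$ with $q<d$. Take $J$ as in Proposition~\ref{brenner}. By
Remark~\ref{count}, $|J|\le2q_J+1$, and hence $p\le2q$.

If $q\ge2$, then $\theta(F)\le q(2-t/d)\le-1$. If $q=p=1$, then
$\theta(F)=1-t/d\le-1$. In the remaining case $F$ is special. We conclude
by Lemma~\ref{onerow}(b).
\end{proof}

\begin{proposition}\label{interval3}
Let $d\ge3$. For $3d\le r\le w-1$, there is a bundle $E_V$ of rank $r$
on $\PP^2$ which satisfies \eqref{star}.
\end{proposition}

\begin{proof}
Put $\nu:=r-3d$, so that $0\le\nu\le d(d-3)/2$. We first choose an evenly
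distributed set $I'$ of $\nu+1$ monomials of degree $d-3$. For
$0\le i\le d-3$, let the $i$th row consist of the $d-2-i$ monomials in
which $X_2$ has exponent $i$, ordered by the exponent of $X_0$. We take
the rows $0,\ldots,k-1$ entirely, together with $u$ elements of row $k$,
where $1\le u\le l:=d-2-k$. In row $k$ we take the positions
$j\in\{1,\ldots,l\}$ for which
$\lfloor ju/l\rfloor>\lfloor(j-1)u/l\rfloor$. Then any $z$ consecutive
positions of row $k$ contain at most $\lceil zu/l\rceil$ chosen elements.

Let $m'$ be a monomial of degree $d-3-y$, where $0\le y\le d-3$. We claim
that the number of its multiples in $I'$ is at most
\begin{equation}\label{even}
\left\lceil\frac{(\nu+1)(y+1)}{d-2}\right\rceil .
\end{equation}
If $X_2$ does not divide $m'$, its multiples occupy $(y+1-i)_+$
consecutive positions in row $i$. This is at most a fraction
$(y+1)/(d-2)$ of that row, and the claim follows. If $X_2$ divides $m'$,
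it has at most $\sum_{i<k}(y+1-i)_+$ multiples in the rows $0,\ldots,k$,
and the claim follows again.

Let $V$ be spanned by $I:=B_d\cup X_0X_1X_2\,I'$. We show that a monomial
$m$ of degree $d-q$, with $1\le q\le d-1$, has at most $rq/d$ multiples
in $I$. For $q=1$ this is clear, since $r/d\ge3$. For $q\ge2$, we use
Remark~\ref{count} and \eqref{even} with $y=q-2$. The number of multiples
is at most
\[
2q+1+\frac{(\nu+1)(q-1)+d-3}{d-2}
=\frac{rq}{d}-\frac{d(d-3)(q-2)-\nu(2q-d)}{d(d-2)} .
\]
The last numerator is zero if $d=3$. If $d\ge4$ it is non-negative,
because $2q-d\le2(q-2)$ and $\nu\le d(d-3)/2$.

Finally, let $F\subset E_V$ have rank $p\ge1$ and degree $-q$ with $q<d$,
and take $J$ as in Proposition~\ref{brenner}. We have just seen that
$|J|\le rq_J/d$. Since $|J|\le p+1$, we get
\[
\frac{rq}{d}\ge\frac{p}{|J|-1}\cdot\frac{rq_J}{d}
 \ge\frac{p\,|J|}{|J|-1}\ge p+1 . \qedhere
\]
\end{proof}

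We can now prove our main result.

\begin{theorem}\label{mainthm}
Let $N\ge2$, $d\ge1$, $a\ge1$ and $b\ge a+N$. The kernel bundle
$E_{d,a,b}$ on $\PP^N$ is stable if and only if
\[
a^2+b^2-\binom{N+d}{N}ab\le1 .
\]
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{homs}(c). Assume that it holds,
and put $t:=(b-a)/a$.

\medskip
\noindent{\bf Case 1:} $N\ge3$. Let $e:=\lfloor w/d\rfloor$, so that
$e\ge N+1$. By the maximal rank theorem of Ballico and Ellia \cite{BE},
there is a smooth elliptic curve $C\subset\PP^N$ of degree $e$ for which
all the maps $R_j\to H^0(\cO_C(j))$ have maximal rank. Since $de\le w$,
the map for $j=d$ is surjective.

If $d=1$, then $de=w$, and Proposition~\ref{elliptic} applies. Let
$d\ge2$. If $t\le de-2$, then $b/a+a/b<de$. So $Q_{de}(a,b)<0$, and
Proposition~\ref{elliptic} applies again. If $t>de-2$, then
\eqref{tlarge} holds. We conclude by Proposition~\ref{interval1},
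Lemma~\ref{onerow}(a) and Proposition~\ref{farey}.

\medskip
\noindent{\bf Case 2:} $N=2$. Proposition~\ref{elliptic}, applied to a
smooth cubic, gives stability whenever $Q_{3d}(a,b)\le1$. For $d\le2$ we
have $w=3d$, and the proof is complete. Let $d\ge3$. If $t\le5d/2$, then
$1<b/a\le3d-\frac12$. Hence $b/a+a/b<3d$ and $Q_{3d}(a,b)<0$. If
$t>5d/2$, then Propositions~\ref{interval2} and~\ref{interval3} and
Lemma~\ref{onerow}(a) provide $t$-good bundles $E_V$ of every rank
between $2$ and $w-1$. We conclude by Proposition~\ref{farey}.
\end{proof}

Let $(s_j)$ be the sequence of Proposition~\ref{kac}(b) for $n=w$. Put
$F_0:=\cO_{\PP^N}$ and $F_j:=E_{d,s_j,s_{j+1}}$ for $j\ge1$. These are
the duals of Brambilla's Fibonacci bundles for the pair
$(\cO(-d),\cO)$. Their slopes decrease strictly with $j$.

\begin{corollary}\label{HN}
All the bundles $F_j$ are stable. If $Q_w(a,b)>1$, then
$E_{d,a,b}\cong F_j^{\oplus m}\oplus F_{j+1}^{\oplus n}$ for some
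$j,m,n\ge0$. This bundle is strictly semistable if $mn=0$. Otherwise its
Harder--Narasimhan filtration is
$0\subset F_j^{\oplus m}\subset E_{d,a,b}$.
\end{corollary}

\begin{proof}
The decomposition, already noted in \cite{Bra}, follows from
Proposition~\ref{kac}(b). The summands are stable by
Theorem~\ref{mainthm}, since $Q_w(s_j,s_{j+1})=1$.
\end{proof}

\section{The case of an arbitrary variety. Stability}

We return to an arbitrary pair $(X,H)$. Small values of $b/a$ will be
treated by pulling back from $\PP^N$. For the other values we need
condition \eqref{star}. As in \cite{Re}, we estimate sections by cutting
down to a curve. All the constants implied by $O(\cdot)$ depend only on
$(X,H)$.

\begin{proposition}\label{interval4}
If $d$ is sufficiently large, then for every integer $r$ with
$d^N/N!\le r\le w-1$ there is a bundle $E_V$ of rank $r$ on $X$ which
satisfies \eqref{star}.
\end{proposition}

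\begin{proof}
Let $h:=H^N$, so that $\delta=dh$. Fix a flag of smooth linear sections
of $X$, ending with a curve $C$ of genus $g$. For $k\ge1$ and a line
bundle $A$, put
\[
f_k(A):=h^0(A)-h^0(A(-kH)),\qquad
P_k(x):=\sum_{j\ge0}c_{k,j}\,(x-jh+1-g)_+ .
\]
Here $c_{k,j}$ is the coefficient of $z^j$ in $(1-z^k)/(1-z)^{N-1}$.
We have $0\le c_{k,j}\le(j+1)^{N-2}$, and in particular $P_k$ is convex.
The restriction sequences along the flag give
\begin{equation}\label{flag}
f_k(A)\le\sum_{j\ge0}c_{k,j}\,h^0\bigl(A(-jH)|_C\bigr).
\end{equation}

A line bundle of degree $x$ on $C$ has $(x+1-g)_+$ independent sections,
unless $0\le x\le2g-2$. In that range it has at most $g$ more. Also, the
series $(1-z)^{N-1}\sum_{m\ge0}h^0(\cO_X(mH))z^m$ differs from
$\sum_{m\ge0}(mh+1-g)_+z^m$ by a polynomial. Hence, for $\deg A\le\delta$
and uniformly in $k$,
\begin{equation}\label{est1}
f_k(A)\le P_k(\deg A)+O(d^{N-2}),\qquad
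f_k(L)=P_k(\delta)+O(d^{N-2}).
\end{equation}
From the definition of $P_k$, and from \eqref{flag} with $k$ large, we
also have the crude bounds
\begin{equation}\label{est2}
P_k(x)\le(3x)^N\quad(x\ge1),\qquad
h^0(A)\le(3\deg A)^N\quad(\deg A\ge1).
\end{equation}
Fix $0<\epsilon<1$ with $(3h)^N\epsilon^{N-1}\le1/(2\,N!)$. Since
$r\ge d^N/N!$, we have
\begin{equation}\label{est3}
(3x)^N\le\frac{rx}{2\delta}\qquad\text{for }0\le x\le\epsilon\delta .
\end{equation}

The numbers $f_k(L)$ go from $f_0(L)=0$ to $f_{d+1}(L)=w$ in non-negative
steps of size $O(d^{N-1})$. So for $d$ large there is a $k\ge1$ such that
\[
0\le s:=r+1-f_k(L)=O(d^{N-1}).
\]
Choose a smooth irreducible $Y\in|kH|$. A general $V\subset H^0(L)$ of
dimension $r+1$ is base point free, and the kernel of $V\to H^0(L|_Y)$
has dimension $s$.

Let $F\subset E_V$ be saturated, of rank $p\ge1$ and degree $-q$, with
$1\le q\le\delta-1$. Put $A:=(\det F)^{-1}$. If $q\le\epsilon\delta$,
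then Lemma~\ref{green}, \eqref{est2} and \eqref{est3} give
$p+1\le h^0(A)\le rq/\delta$.

Otherwise write $q=(1-\eta)\delta+\eta\epsilon\delta$, where
$1/\delta\le\eta<1$. By \eqref{est1}, $P_k(\delta)=r-s+O(d^{N-2})$. By
\eqref{est2} and \eqref{est3}, $P_k(\epsilon\delta)\le\epsilon r/2$. We
apply Lemma~\ref{green} to $Y$, and then \eqref{est1} and the convexity
of $P_k$:
\begin{align*}
p+1\le s+f_k(A)
&\le s+(1-\eta)(r-s)+\frac{\eta\epsilon r}{2}+O(d^{N-2})\\
&=\frac{rq}{\delta}-\eta\Bigl(\frac{\epsilon r}{2}-s\Bigr)+O(d^{N-2}).
\end{align*}
Since $\eta\ge1/(dh)$, $r\ge d^N/N!$ and $s=O(d^{N-1})$, the subtracted
term is at least a fixed positive multiple of $d^{N-1}$ for $d$ large.
It then exceeds the error term, and $p+1\le rq/\delta$.
\end{proof}

\begin{theorem}\label{mainthm2}
Let $X$ be a smooth projective variety of dimension $N\ge2$, and let $H$
be very ample. There is an integer $d_0$, depending only on $(X,H)$, with
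the following property. For all $d\ge d_0$, $a\ge1$ and $b\ge a+N$, the
kernel of a general map $\cO_X^b\to\cO_X(dH)^a$ is stable with respect to
$H$ if and only if
\[
a^2+b^2-h^0(\cO_X(dH))\,ab\le1 .
\]
\end{theorem}

\begin{proof}
Necessity is again Lemma~\ref{homs}(c). For sufficiency, put
$w':=\binom{N+d}{N}$ and $t:=(b-a)/a$. Choose $d_0$ such that, for
$d\ge d_0$, Proposition~\ref{interval4} holds and
$w'-2\ge\max(d^N/N!,\,3\delta)$. If $t\ge w'-2$, the result follows from
Proposition~\ref{interval4}, Lemma~\ref{onerow}(a) and
Proposition~\ref{farey}.

If $t<w'-2$, then $Q_{w'}(a,b)<0$. So $E:=E_{d,a,b}$ is stable on $\PP^N$
by Theorem~\ref{mainthm}. Let $\pi:X\to\PP^N$ be a finite linear
projection. The bundle $\pi^*E$ is the kernel of a surjective matrix in
$\Mat(a,b)$, and it is enough to prove that it is stable. In
characteristic zero, the pullback of a stable bundle by a finite map of
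smooth projective varieties is polystable (\cite{HL}, Lemma~3.2.3). So we
only have to show that $\pi^*E$ is simple.

By a theorem of Lazarsfeld (\cite{La}, Theorem~6.3.55), we have
$\pi_*\cO_X=\cO_{\PP^N}\oplus T^\vee$ with $T(-1)$ globally generated.
Hence $T^\vee$ embeds in a sum of copies of $\cO_{\PP^N}(-1)$. As
$\Hom(E,E(-1))=0$, we obtain
\[
\End(\pi^*E)=\End(E)\oplus\Hom(E,E\otimes T^\vee)=K . \qedhere
\]
\end{proof}

\begin{remark}
For $d\ge d_0$, Corollary~\ref{HN} holds on $X$ with the same proof. We
have not tried to find the best value of $d_0$.
\end{remark}

\section{Moduli spaces of kernel bundles}

Let $X=\PP^N$, and let $M$ be the moduli space of stable bundles with
the rank and the Chern classes of $E_{d,a,b}$. Let $\mathcal K(w;a,b)$ be
the moduli space of Kronecker modules, that is, the GIT quotient of
$\PP(\Mat(a,b))$ by $SL_a\times SL_b$. Once stability is known, standard
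deformation theory relates these two spaces. For $a=1$ and $N\ne3$, the
smoothness and the dimension below are proved in \cite{CMM}. Related
results for generalized syzygy bundles are given in \cite{FM}.

\begin{theorem}\label{moduli}
Let $N\ge2$, $b\ge a+N$ and $Q_w(a,b)\le1$. Then $M$ is non-empty, and it
is smooth at every stable kernel bundle $E_\phi$. These bundles lie on a
single irreducible component of $M$, of dimension
\[
\begin{cases}
\binom{N+d}{N}ab-a^2-b^2+1,&\text{if }N\ge3,\\[3pt]
\binom{d+2}{2}ab+\binom{d-1}{2}ab-a^2-b^2+1,&\text{if }N=2.
\end{cases}
\]
If $N\ge3$, they form an open subset of $M$ which is birational to
$\mathcal K(w;a,b)$. In that case the component is unirational, and it is
rational when $a$ and $b$ are coprime.
\end{theorem}

\begin{proof}
Let $U\subset\Mat(a,b)$ be the open set of surjective matrices with
stable kernel. It is irreducible, and it is non-empty by
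Theorem~\ref{mainthm}. Let $\phi\in U$ and $E:=E_\phi$.

If $N=2$, stability and Serre duality give $\Ext^2(E,E)=0$. So $M$ is
smooth at $[E]$, of dimension $1-\chi(E,E)$. The defining sequence of $E$
gives $\chi(E,E)=Q_w(a,b)-\binom{d-1}{2}ab$, as required.

Let $N\ge3$. The differential of the classifying map $U\to M$ at $\phi$
is, up to sign, the composition
\[
\Hom(\cO^b,\cO(d)^a)\longrightarrow\Hom(E,\cO(d)^a)
 \longrightarrow\Ext^1(E,E).
\]
The first map is surjective because $H^1(\cO)=0$. The second is
surjective because $H^1(E^\vee)\subset H^2(\cO(-d))^a=0$. A morphism from
a smooth variety with surjective differential at a point is smooth there,
and its target is smooth at the image point. Hence $M$ is smooth at
$[E]$, and the image of $U$ is open. Note that we have not used any
vanishing of $\Ext^2(E,E)$.

By Lemma~\ref{homs}(b), the fibres of $U\to M$ are the orbits of
$GL_a\times GL_b$, and the stabilizers consist of scalars. This gives the
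dimension and the birational equivalence with $\mathcal K(w;a,b)$. The
latter space is rational for coprime $a$ and $b$ by Schofield \cite{Sc}.
\end{proof}

\end{document}
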